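\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

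\begin{document}

\title[The necessity of quaternion multiplication]{Automorphy of Scholl representations and the necessity of quaternion multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkin, Li, Liu and Long showed that a degree $4$ Scholl representation with quaternion multiplication is automorphic. When the multiplication comes from symmetries of the modular curve, they also obtained three-term Atkin and Swinnerton-Dyer congruences with coefficients in a fixed number field. We prove that congruences of this shape imply automorphy over $\Q$ by themselves, in every degree and every weight. For absolutely irreducible representations which are not potentially abelian, they are equivalent to Clifford multiplication, which in degree $4$ is quaternion multiplication. The equivalence requires no symmetry of the curve, and it is enough to know the congruences for more than three quarters of the primes. This proportion is optimal.
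\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a $d$-dimensional space of weight $\kappa$ cusp forms for a finite index subgroup of $\SL_2(\Z)$, with its family of $2d$-dimensional Scholl representations $\rho_\ell$ of $G=\Gal(\Qb/\Q)$ \cite{Sch}. Two problems about $S$ have been studied side by side. One is to prove that $\rho_\ell$ is automorphic. The other, raised by Atkin and Swinnerton-Dyer \cite{ASD}, is to find for a given prime $p$ a basis $f_1,\dots,f_d$ of $p$-adically integral forms whose Fourier coefficients satisfy
\begin{equation}\label{eq:ASD}
a_j(pn)-A_j(p)a_j(n)+\eps_j(p)p^{\kappa-1}a_j(n/p)\equiv0 \mod p^{(\kappa-1)(1+\ord_pn)}
\end{equation}
for all $n\ge1$. Here $A_j(p)$ is an algebraic integer and $\eps_j(p)$ is a root of unity. The latter equals $1$ in \cite{ASD}, and is a value $\chi_j(p)$ of a character in the conjecture of Li, Long and Yang \cite{LLY}. We call $f_1,\dots,f_d$ an \emph{ASD basis over $E$} if the $A_j(p)$ and $\eps_j(p)$ lie in the number field $E$. We call it \emph{balanced} if $\eps_j(p)$ is independent of $j$.

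Atkin, Li, Liu and Long \cite[Theorems 4.3.1, 4.3.2]{ALLL} solved both problems for $d=2$ when all $\rho_\ell$ have quaternion multiplication (QM) over a biquadratic field. For the congruences they assume that the quaternion operators are real algebraic combinations of normalizers of the group, and that these act suitably on the $p$-adic Scholl spaces. Their bases are balanced, and $E$ is independent of $p$. Liu and Yu \cite{LY} later treated certain orthogonal representations of degree $4$. In higher degree, Li, Liu and Long \cite[Theorem B]{LLL} proved automorphy when $\rho_\ell$ is potentially a multiple of one $2$-dimensional representation and is induced from a $2$-dimensional representation over a solvable extension. All these results start from a decomposition of the Galois representation. As for the congruences, Scholl showed that an ASD basis exists when Frobenius has $d$ distinct $p$-adic unit eigenvalues, with a field $E$ that depends on $p$. Kibelbek \cite{Ki} showed that in weight $2$ there may be no ASD basis at all.
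\smallskip

Our first result replaces the assumed decomposition by the congruences. Fix a number field $E$, and let $d$ and $\kappa\ge2$ be arbitrary. \emph{If $S$ has balanced ASD bases over $E$ at a set of primes of density one, then $\rho_\ell$ is automorphic for $\GL_{2d}$ over $\Q$} (Theorem \ref{thm:auto}). The same holds for bases with $\eps_j(p)=\chi_j(p)$, as in \cite{LLY}. If the bases are balanced with $\eps_j(p)=\pm1$, and $\rho_\ell$ has no potentially abelian constituent, then any density greater than $1/2$ suffices.

Our second result turns the theorem of \cite{ALLL} into an equivalence, valid in every degree. Suppose that $\rho_\ell$ is absolutely irreducible and not potentially abelian. \emph{Then $S$ has balanced ASD bases over some number field at almost all primes if and only if $\rho_\ell$ has Clifford multiplication} (Theorem \ref{thm:QM}). This condition says that $d=2^m$ and that $2m$ anticommuting operators are defined over independent quadratic fields. For $d=2$ it is exactly QM over a biquadratic field. The operators are needed for only one $\ell$, and they need not come from geometry. In the other direction, the congruences are needed only on a set of density greater than $3/4$, and $3/4$ cannot be lowered.

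In degree $4$ we dispense with irreducibility and with every condition on the $\eps_j(p)$. ASD bases over one number field at more than half of the primes then imply automorphy, as well as the existence of ASD bases at almost all primes (Theorem \ref{thm:four}). For reducible representations of higher degree and weight $\kappa>2$, our construction of ASD bases assumes that $\rho_p$ is semisimple, which we cannot prove in general. The automorphy theorems make no such assumption.
\smallskip

The method is as follows. The classes in Scholl's $p$-adic space with trivial expansion at the cusp are precisely the unit root classes. Hence \eqref{eq:ASD} is equivalent to a condition on the local Galois representation at $p$. A sieve on each connected component of the monodromy group, combined with the Hodge--Tate weights, then separates $\rho_\ell$ into newforms and Artin representations. This does not yet give automorphy, since the Artin representations could be arbitrary. The decisive point is that the numbers $\eps_j(p)$ record the \emph{squares} of Frobenius in those Artin representations. For balanced bases the squares are scalar. This forces the Clifford relations and brings the representation within reach of cyclic base change.

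Section 2 contains the sieve and a modularity criterion. Clifford multiplication is studied in \S3. The main theorems are proved in \S4. In \S5 we treat degree $4$ and give examples concerning the densities.

\subsection{Notation}
Put $w=\kappa-1$. We write $G_K$ for the absolute Galois group of $K$, $G_p$ for a decomposition group at $p$, $\Frob_p$ for a geometric Frobenius, and $c$ for a complex conjugation. Let $\nu$ be the power of the cyclotomic character with $\nu(\Frob_p)=p^w$; its Hodge--Tate weight is taken to be $w$. Embeddings $\Qb\to\Qb_\ell$ are fixed unless we say otherwise. Valuations above $p$ are normalized by $v(p)=1$. ``Almost all'' means all but finitely many.

For a newform $g=\sum b_nq^n$ of weight $\kappa$ and character $\chi_g$, let $\eta_g$ be the representation in which $\Frob_p$ has characteristic polynomial $X^2-b_pX+\chi_g(p)p^w$. This is also the characteristic polynomial of the crystalline Frobenius \cite{Sch2}. An Artin representation is one with finite image. An $n$-dimensional representation of $G$ is \emph{automorphic} if almost all of its Euler factors are those of an isobaric automorphic representation of $\GL_n(\mathbb A_\Q)$.

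\section{Modularity of systems with two Hodge--Tate weights}

In this section and the next, $\rho_\ell:G\to\GL_{2d}(\Q_\ell)$ is a compatible system. Its Frobenius polynomials $H_p$ lie in $\Z[X]$ and have roots of absolute value $p^{w/2}$. Each $\rho_\ell$ is de Rham with Hodge--Tate weights $0$ and $w$, both of multiplicity $d$, and almost all are crystalline. We put $V_\ell=\rho_\ell^{\rm ss}\otimes\Qb_\ell$. If $\alpha$ is a root of $H_p$, then so is $p^w/\alpha$. Thus $\alpha$ is a unit away from $p$, and $0\le v(\alpha)\le w$ above $p$.

\subsection{Monodromy groups}
Let $\mathbf G_\ell^\circ$ be the identity component of the Zariski closure of $\rho_\ell^{\rm ss}(G)$. By a theorem of Serre \cite[Prop.~6.14]{LP}, its preimage in $G$ is a group $G_{L_0}$ independent of $\ell$. We use Larsen's theorem in the following form.

\begin{theorem}[{\cite{La}, \cite[Prop.~5.2.2]{BLGGT}}]\label{thm:larsen}
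For $\ell$ in a set $\Lambda$ of Dirichlet density one, the simply connected cover of the derived group of $\mathbf G_\ell^\circ$ extends to a semisimple group scheme $\cG$ over $\Z_\ell$ with the following properties. The image of $\cG(\Z_\ell)$ lies in $\rho_\ell^{\rm ss}(G)$. The conjugation action of $G$ extends to $\cG$. Some lattice in $\rho_\ell^{\rm ss}$ is stable under both $G$ and $\cG$.
\end{theorem}

By a \emph{factor} of $\cG$ we mean a simple factor over $\Qb_\ell$.

Let $L/\Q$ be a finite Galois extension. A Hodge--Tate character $\psi$ of $G_L$ comes from an algebraic Hecke character \cite{Se}, whose infinity type $n:\Gal(L/\Q)\to\Z$ lists the labelled Hodge--Tate weights. Let $\mathfrak p$ be a good prime of $L$ with decomposition group $\Delta_{\mathfrak p}$. At a place above $\sigma\mathfrak p$ we have
\begin{equation}\label{eq:hecke}
v(\psi(\Frob_{\mathfrak p}))=\sum_{s\in\Delta_{\mathfrak p}}n(\sigma s).
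\end{equation}
If $n=0$, then $\psi$ has finite order.

The next lemma is the device used in \cite[\S3.2]{ALLL}.

\begin{lemma}\label{lem:tate}
Let $V$ be a $\Qb_\ell$-representation of $G_K$, with $K$ a number field. Let $\mathcal A\subset\End V$ be a $G_K$-stable unital subalgebra, isomorphic to a matrix algebra, on which $G_K$ acts through a finite quotient. Then $V\simeq\eta\otimes\gamma$ with $\gamma$ Artin and $\mathcal A=\End\gamma$.
\end{lemma}

\begin{proof}
The action on $\mathcal A$ is a projective representation with finite image. By Tate's theorem $H^2(G_K,\Q/\Z)=0$, it lifts to an Artin representation $\gamma$. Take $\eta=\operatorname{Hom}_{\mathcal A}(\gamma,V)$.
\end{proof}

\begin{lemma}\label{lem:HT}
Let $U\subset V_\ell$ be an irreducible $\mathbf G_\ell^\circ$-module. Suppose that exactly one factor acts nontrivially on $U$, and that this factor is $\SL_2$. Then $\dim U=2$, and $U$ has Hodge--Tate weights $\{0,w\}$ at some embedding of $L_0$.
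\end{lemma}

\begin{proof}
Let $m=\dim U$. At each embedding the Hodge--Tate weights are the weights of a cocharacter of $\mathbf G_\ell^\circ$, so they form an arithmetic progression of length $m$. They also lie in $\{0,w\}$. If the lemma fails, the progression is therefore constant at every embedding. So $\det U$ has labelled weights in $\{0,mw\}$.

Let $\mathfrak p$ lie over a good prime $p\neq\ell$ that splits completely in $L_0$. By \eqref{eq:hecke}, the product of the $m$ eigenvalues of $\Frob_{\mathfrak p}$ on $U$ has valuation $0$ or $mw$ at each place above $p$. Each eigenvalue has valuation in $[0,w]$, so at each such place they all have the same valuation. Their ratios thus have absolute value $1$ at all places. They are roots of unity of degree at most $(2d)^2$, and hence of bounded order. By Chebotarev's theorem the same is true for all elements of $\mathbf G_\ell^\circ$. This is impossible, since $\SL_2$ acts nontrivially.
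\end{proof}

\subsection{A modularity criterion}
Consider the following condition on a prime $\ell\in\Lambda$.
\begin{itemize}
\item[$(*)$] Every factor of $\cG$ is $\SL_2$ and is normalized by $G$, and at most one factor acts nontrivially on each irreducible $\cG$-submodule of $V_\ell$.
\end{itemize}
The oddness argument in the next proof is due to Calegari \cite{Ca}. It was applied to Scholl representations in \cite{LLL}.

\begin{prop}\label{prop:mod}
Suppose that $(*)$ holds for infinitely many $\ell\in\Lambda$. Then
\[
V_\ell\simeq V_\ell^{\rm ab}\oplus\bigoplus_i\eta_{g_i}\otimes\gamma_i
\]
for every $\ell$ and every embedding $\Qb\to\Qb_\ell$. Here the $g_i$ are newforms of weight $\kappa$ without complex multiplication (CM), and the $\gamma_i$ are irreducible Artin representations. The term $V_\ell^{\rm ab}$ is a sum of representations $\Ind_{G_K}^G(\psi\otimes\gamma')$, with $\psi$ an algebraic Hecke character and $\gamma'$ Artin. These data do not depend on $\ell$.
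\end{prop}

\begin{proof}
Both sides are compatible systems and $H_p\in\Z[X]$. So it suffices to treat one large $\ell$ satisfying $(*)$.

Let $V_\ell^{\rm ab}$ be the subspace fixed by $\cG$. Over $L_0$ it is a sum of Hodge--Tate characters. Group these by infinity type. The resulting subspaces are permuted by $G$, and an open subgroup acts on each of them by scalars. Lemma \ref{lem:tate}, applied to their stabilizers, gives the stated form of $V_\ell^{\rm ab}$.

Now fix a factor, with Lie algebra $\mathfrak s\subset\End V_\ell$. Let $V'$ be the sum of the irreducible $\mathbf G_\ell^\circ$-submodules $U$ on which it acts nontrivially. By $(*)$, both $V'$ and $\mathfrak s$ are $G$-stable. By Lemma \ref{lem:HT}, each $U$ has dimension $2$, and $\mathfrak s=\ad^0U$ has weights $-w,0,w$ at some embedding. Since $\mathfrak s$ is a representation of $G$, it has these weights at every embedding. Hence every $U$ has weights $\{0,w\}$ at every embedding.

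Any two of the $U$ differ by a character with all weights zero, which has finite order. So $V'$ is a multiple of one $U$ over some finite Galois extension $L$. Lemma \ref{lem:tate} with $\mathcal A=\End_{G_L}V'$ gives $V'\simeq\eta\otimes\gamma$. Here $\eta$ is de Rham of weights $\{0,w\}$, it is irreducible on every open subgroup, and $\ad^0\eta=\mathfrak s$.

The orthogonal representation $\mathfrak s$ is crystalline, with distinct weights in the Fontaine--Laffaille range. Its reduction is irreducible on $G_{\Q(\zeta_\ell)}$, because the image contains that of $\SL_2(\F_\ell)$. By \cite[Theorem C and Lemma 1.4.3]{BLGGT}, such a representation becomes cuspidal automorphic over a totally real field. Complex conjugation then has trace $\pm1$ on it, by \cite{Ta}. Hence $\eta$ is odd. Finally, for $\ell\ge5$, every odd irreducible geometric $2$-dimensional representation of $G$ with distinct Hodge--Tate weights is modular up to twist \cite[Theorem 1.0.4]{Pan}. Thus $\eta=\eta_g$ with $g$ of weight $\kappa$, and $g$ has no CM.
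\end{proof}

\subsection{A sieve on the connected components}
Fix a number field $E$. Call $p$ \emph{$E$-quadratic} if every root $\alpha$ of $H_p$ satisfies
\[
\alpha+\eps p^w/\alpha\in E\quad\text{for some root of unity }\eps\in E.
\]
The idea of detecting Weyl groups in Frobenius polynomials by sieving is well known. See \cite{Zy} for abelian varieties, and \cite{LR} for cosets in linear groups.

\begin{prop}\label{prop:sieve}
If the $E$-quadratic primes have upper density greater than $1/2$, then $(*)$ holds for infinitely many $\ell\in\Lambda$.
\end{prop}

\begin{proof}
We use only large primes $\ell\in\Lambda$ which split completely in $E$. Let $\bar\rho_\ell$ be the reduction of the lattice in Theorem \ref{thm:larsen}, and let $\bar\nu_\ell$ be the reduction of $\nu$. Call a pair $(y,b)\in\GL_{2d}(\F_\ell)\times\F_\ell^\times$ \emph{admissible} if each eigenvalue $\alpha$ of $y$ satisfies $\alpha+\eps b/\alpha\in\F_\ell$ for some root of unity $\eps\in E$. If $p\ne\ell$ is $E$-quadratic, then $(\bar\rho_\ell,\bar\nu_\ell)(\Frob_p)$ is admissible.

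Put $\delta=1/(2\cdot(2d)!)$. Call a coset $C$ of $G_{L_0}$ in $G$ \emph{$\ell$-good} if, for some $x\in C$, the pair $(\bar\rho_\ell(x)h,\bar\nu_\ell(x))$ is admissible for a proportion greater than $1-\delta$ of the elements $h\in\cG(\F_\ell)$.
\smallskip

\emph{Step 1. For all large $\ell$, more than half of the cosets are $\ell$-good.}
Suppose that $C$ fails to be $\ell$-good for infinitely many $\ell$. Choose $\ell_1<\ell_2<\cdots$ among these so that $\ell_k$ does not divide the index of
\[
N_k=G_{L_0}\cap\bigcap_{i<k}\ker\bar\rho_{\ell_i}\cap\bigcap_{i\le k}\ker\bar\nu_{\ell_i}.
\]
The group $\cG(\F_{\ell_k})$ is generated by elements of $\ell_k$-power order, so its image lies in $\bar\rho_{\ell_k}(N_k)$. Hence, in each coset of $N_k$ contained in $C$, the elements admissible at $\ell_k$ have relative measure at most $1-\delta$. Admissibility at the earlier primes is constant on such a coset. So the elements of $C$ admissible at $\ell_1,\dots,\ell_k$ have measure at most $(1-\delta)^k$. By Chebotarev's theorem, the upper density of the $E$-quadratic primes is at most the proportion of cosets which are $\ell$-good for almost all $\ell$. This proves Step 1.
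\smallskip

Fix an $\ell$-good coset and an element $x$ as in the definition. Write $x$ also for $\bar\rho_\ell(x)$, and put $b=\bar\nu_\ell(x)$. Let
\[
\Phi(h,X)=\det(X-xh)\in\F_\ell[\cG][X].
\]

\emph{Step 2. Each monic irreducible factor of $\Phi$ over $\Fb_\ell$ has degree at most $2$ in $X$, and its constant term is independent of $h$.}
The constant term divides $\det(xh)=\det x$. It is therefore a unit on a semisimple group, and so is constant.

Let $\Omega$ be the splitting field of $\Phi$ over $\F_\ell(\cG)$; it is Galois since $\ell>2d$. Let $\Sigma$ be the set of automorphisms of this extension which induce the $\ell$-th power map on the constants. We claim that
\begin{equation}\label{eq:orbit}
s\alpha\in\{\alpha\}\cup\{\eps b/\alpha\}_\eps\qquad\text{for all }s\in\Sigma\text{ and all roots }\alpha\text{ of }\Phi.
\end{equation}
Otherwise some $s\in\Sigma$ moves every $\alpha+\eps b/\alpha$. Then, outside a hypersurface, no point $h\in\cG(\F_\ell)$ with Frobenius class $s$ gives an admissible pair.

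The root datum of $\cG$ and the weights of $V_\ell$ range over a finite set depending only on $d$. On the big cell of $\cG$, the matrix coefficients are rational functions of degree bounded in terms of these data. Thus the cover and the hypersurface are defined by equations of degree bounded independently of $\ell$. Under this condition, the Chebotarev theorem over finite fields \cite[Theorem 3]{En} equidistributes the Frobenius classes in $\Sigma$, with a uniform error $O(\ell^{-1/2})$. So the points with class $s$ have proportion at least $1/(2d)!-O(\ell^{-1/2})>\delta$. This contradiction proves \eqref{eq:orbit}.

The set $\Sigma$ is a coset of the geometric Galois group. Hence $\Sigma\alpha$ is the set of roots of one irreducible factor over $\Fb_\ell$, and the product of its elements is constant. If $\alpha$ is not constant, \eqref{eq:orbit} now forces $\Sigma\alpha=\{\alpha,\eps b/\alpha\}$ for a single $\eps$. If $\alpha$ is constant, its factor is linear. This proves Step 2.
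\smallskip

\emph{Step 3. The action of a good coset on the root datum.}
We work over $\Fb_\ell$. After multiplying $x$ by an element of $\cG(\Fb_\ell)$, we may assume that the automorphism $\theta$ of $\cG$ induced by $x$ preserves a pinning. Let $T$ be its maximal torus and $W$ the Weyl group. Put $T_1=(T^\theta)^\circ$ and $T_2=(1-\theta)T$. Then $T=T_1T_2$, and $T_1\cap T_2$ is finite of order prime to $\ell$. For $\lambda\in X^*(T)$, let $\bar\lambda\in X^*(T)\otimes\Q$ be its average under $\theta$. We claim that every weight $\lambda$ of $V_\ell$ satisfies
\begin{equation}\label{eq:weights}
\text{(a)}\ \ \bar\lambda\in X^*(T),\qquad\qquad\text{(b)}\ \ W^\theta\bar\lambda\subset\{\pm\bar\lambda\}.
\end{equation}

We may assume that $\chi=\lambda|_{T_1}$ is nontrivial. Since $x$ commutes with $T_1$, a constant multiple $z\chi$ is a root of $\Phi|_{T_1}$. By Step 2, it belongs to a factor $Q$ of $\Phi$ whose roots on $T_1$ are $z\chi$ and $z'\chi^{-1}$. The connected group $\cG$ acts on $x\cG$ by conjugation and preserves $\Phi$, so it preserves $Q$. Elements of $W^\theta$ have $\theta$-fixed representatives, and conjugation by these gives (b). Conjugation by $T$ produces all translations by $T_1\cap T_2$, so $\chi$ is trivial on this group. Thus $\chi$ extends to a character of $T/T_2$, and this character is $\bar\lambda$. This gives (a).

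Every root is a difference of weights, so (a) holds for roots as well. Let $\beta$ be a simple root whose $\theta$-orbit has $m$ elements, of which $a$ are adjacent to $\beta$. The orbit is a forest with a transitive symmetry, so $a\le1$. The number $\langle\bar\beta,\beta^\vee\rangle=(2-a)/m$ is an integer. Therefore $a=0$ and $m\le2$.

The $\bar\lambda$ span the $\theta$-invariants in $X^*(T)\otimes\Q$. By (b), $W^\theta$ acts on this space through an abelian group. That group contains the reflection in $\bar\beta$ for every simple root $\beta$. Commuting reflections have proportional or orthogonal root vectors. Since distinct simple roots have nonpositive inner products, no two simple roots in different orbits are adjacent. Hence the Dynkin diagram has no edges, and all factors are $\SL_2$.

Number the factors, and let $\lambda=(\lambda_i)\ne0$ be the highest weight of an irreducible submodule of $V_\ell$. By (b), its support lies in a single $\theta$-orbit. If the support is $\{i,j\}$ with $i\neq j$, then $\theta(i)=j$. If the support is $\{i\}$, then $\lambda_i=1$ by Lemma \ref{lem:HT}, and (a) forces $\theta(i)=i$.
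\smallskip

\emph{Step 4. Conclusion.}
Each $i$ lies in the support of some highest weight. By Step 3, the value $\theta(i)$ is therefore the same for all $\ell$-good cosets. These make up more than half of $G/G_{L_0}$, so the stabilizer of $i$ is all of $G$. In particular, supports with two elements do not occur. This is $(*)$.
\end{proof}

\section{Representations with Clifford multiplication}

\subsection{Clifford multiplication}

\begin{definition}
We say that $\rho_\ell$ has \emph{Clifford multiplication} if $d=2^m$ and there are operators $J_1,\dots,J_{2m}$ on $\rho_\ell\otimes\Qb_\ell$, and independent classes $s_1,\dots,s_{2m}\in\Q^\times/\Q^{\times2}$, such that
\begin{itemize}
\item[(a)] $J_i^2=-1$, and $J_iJ_j=-J_jJ_i$ for $i\ne j$;
\item[(b)] $\rho_\ell(x)J_i\rho_\ell(x)^{-1}=(x\sqrt{s_i}/\sqrt{s_i})\,J_i$ for all $x\in G$.
\end{itemize}
\end{definition}

For $m=1$ this is QM over the biquadratic field $\Q(\sqrt{s_1},\sqrt{s_2})$ in the sense of \cite[Definition 3.1.1]{ALLL}, with no restriction on the field of scalars.

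\begin{prop}\label{prop:cliff}
For a given $\ell$, the representation $\rho_\ell$ has Clifford multiplication if and only if $\rho_\ell\otimes\Qb_\ell\simeq\eta_g\otimes\gamma$, where $g$ is a newform of weight $\kappa$ and $\gamma$ is an irreducible Artin representation with $\gamma(x)^2$ scalar for all $x\in G$.
\end{prop}

\begin{proof}
Let $\gamma$ be as stated. Its projective image is an $\F_2$-vector space. By Schur's lemma, commutators define a nondegenerate alternating form on it. So the space has dimension $2m$, where $2^m=\dim\gamma$. The $2m\times2m$ matrix with zeros on the diagonal and ones elsewhere is alternating and invertible over $\F_2$. It is therefore the Gram matrix of some basis $x_1,\dots,x_{2m}$. Suitable multiples $J_i$ of $1\otimes\gamma(x_i)$ satisfy (a). They also satisfy (b), where $s_i$ corresponds to pairing with $x_i$.

Conversely, the $J_i$ generate a matrix algebra of degree $2^m$. It has a basis of monomials, on which $G$ acts by distinct characters of order at most $2$. Lemma \ref{lem:tate} gives $\rho_\ell\otimes\Qb_\ell\simeq\eta\otimes\gamma$, with $\gamma$ as stated and $\eta$ of weights $\{0,w\}$. A character of $G$ of weight $0$ or $w$ has Frobenius values of absolute value $1$ or $p^w$. So $\eta$ is irreducible.

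If $\eta$ is reducible on an open subgroup, it is induced from a Hecke character of type $(w,0)$ of an imaginary quadratic field. It then comes from a CM newform. Suppose instead that $\eta$ is irreducible on all open subgroups. Over the field cut out by $\gamma$, all Frobenius polynomials are $d$-th powers. Hence, for every $\ell'$, a maximal torus of $\mathbf G_{\ell'}^\circ$ has at most two distinct weights. So $\cG$ has rank at most one, and $(*)$ holds for all $\ell'\in\Lambda$. By Proposition \ref{prop:mod}, $\eta$ agrees with some $\eta_g$ on an open subgroup. By Schur's lemma it is a twist of $\eta_g$ by a finite character.
\end{proof}

\subsection{Induced representations and automorphy}
Call a representation of $G$ \emph{solvably induced} if it is induced from a character of $G_F$, where $F$ is reached from $\Q$ by a tower of cyclic extensions.

\begin{lemma}\label{lem:ind}
(1) An irreducible representation $\tau$ of $G$ is solvably induced in each of the following cases:
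\begin{itemize}
\item[(i)] $\tau(G_F)$ is abelian for some finite abelian extension $F/\Q$;
\item[(ii)] $\tau=\Ind_{G_K}^G(\psi\otimes\gamma)$, where $[K:\Q]\le2$, $\psi$ is a character, and $\gamma$ has finite nilpotent image.
\end{itemize}
(2) A solvably induced Hodge--Tate representation is automorphic. If $\gamma$ is a solvably induced Artin representation, then $\eta_g\otimes\gamma$ is automorphic for every newform $g$.
\end{lemma}

\begin{proof}
For (i), choose $H\supset G_F$ minimal such that $\tau$ is induced from a representation $\sigma$ of $H$. Every group between $G_F$ and $H$ is normal in $H$, so $\sigma$ is isotypic on it by Clifford's theorem. Thus $\sigma(G_F)$ is scalar. For $h\in H$, the group generated by $G_F$ and $h$ then has abelian image, which is again scalar. So $\sigma$ is a character. Case (ii) holds because finite nilpotent groups are monomial and all their subgroups are subnormal.

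For (2), note that $\eta_g\otimes\Ind_{G_F}^G\chi=\Ind_{G_F}^G(\eta_g|_{G_F}\otimes\chi)$. Apply base change and automorphic induction in cyclic extensions of prime degree \cite[Ch.~3]{AC}.
\end{proof}

\section{Scholl representations and three-term congruences}

\subsection{The local meaning of the congruences}
Let $\Gamma\subset\SL_2(\Z)$ have finite index, and let $\kappa\ge2$. As in \cite{Sch}, assume that its modular curve has a model over $\Q$ on which the cusp $\infty$ is rational. For odd $\kappa$ we impose the additional hypotheses made at the end of \cite{Sch}, with the universal elliptic curve normalized to be the Tate curve at $\infty$. Let $\mu$ be the width of $\infty$. At a prime $p$ we expand forms in $u=\xi q^{1/\mu}$, where the root of unity $\xi$ is chosen to make $u$ rational over $\Z_p$. If the $\Q$-rational forms have rational Fourier coefficients, we take $\xi=1$.

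We recall Scholl's $p$-adic theory, which is valid for almost all $p$ (\cite{Sch}; see also \cite{KS}). There is a free $\Z_p$-module $M$ of rank $2\dim S_\kappa(\Gamma)$, which contains the module $\mathcal F$ of $\Z_p$-integral cusp forms as a direct summand. It carries a Frobenius $\varphi$ with the same characteristic polynomial as $\Frob_p$, and $\varphi(\mathcal F)\subset p^wM$. Comparison of determinants gives
\begin{equation}\label{eq:div}
M=\varphi(M)+p^{-w}\varphi(\mathcal F).
\end{equation}
By the crystalline comparison theorem \cite{Fa}, $M\otimes\Q_p$ is $D_{\rm cris}$ of the $p$-adic Scholl representation, with $\Fil^w=\mathcal F\otimes\Q_p$.

Restriction to the formal neighbourhood of $\infty$ gives linear maps $e_n:M\to\Z_p/n^w\Z_p$ for $n\ge1$. For $y\in M$ and $f=\sum a(n)u^n\in\mathcal F$, they satisfy
\begin{equation}\label{eq:exp}
e_n(f)=a(n),\qquad e_n(\varphi y)=p^we_{n/p}(y),\qquad e_n(p^{-w}\varphi f)=a(n/p).
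\end{equation}
Terms indexed by $n/p$ are zero if $p\nmid n$. Indeed, near the cusp the Gauss--Manin connection is $q\,d/dq$ plus a regular nilpotent matrix of size $w$. So the $u^n$-part of its cohomology is $\Z_p/n^w\Z_p$, generated by the form with expansion $u^n$. The Frobenius lift $u\mapsto u^p$ sends this form to $p^wu^{np}$. Restriction commutes with $\varphi$ and, since $w<p$, with the divided Frobenius on $\Fil^w$.

\begin{definition}
A \emph{Scholl system} consists of a $d$-dimensional $\Q$-rational subspace $S\subset S_\kappa(\Gamma)$ and a compatible family of $2d$-dimensional subrepresentations $\rho_\ell$ of the Scholl representations, with Frobenius polynomials $H_p\in\Z[X]$. For almost all $p$, we require that $D_{\rm cris}(\rho_p)$ have $\Fil^w=S\otimes\Q_p$ and Frobenius polynomial $H_p$.
\end{definition}

This spells out what it means for $\rho_\ell$ to be associated to $S$. The whole space $S_\kappa(\Gamma)$ is an example. So is the part cut out by a $\Q$-rational projector made of algebraic correspondences. From now on we fix a Scholl system; it satisfies the assumptions of \S2.

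In weight $2$, the following lemma goes back to the study of formal expansions by Katz \cite{Ka}.

\begin{lemma}\label{lem:kernel}
The common kernel $N$ of the maps $e_n$ is the unit root part $M_0$ of $M$, that is, the largest submodule on which $\varphi$ is bijective.
\end{lemma}

\begin{proof}
An element of $M_0$ lies in $\varphi^k(M)$ for every $k$, so it lies in $N$ by \eqref{eq:exp}. The same formula gives $\varphi(N)\subset N$.

Let $y\in N$. By \eqref{eq:div}, $y=\varphi(z)+p^{-w}\varphi(f)$ with $z\in M$ and $f=\sum a(n)u^n\in\mathcal F$. Reducing $e_{pn}(y)=0$ modulo $p^w$ gives $a(n)\equiv0\bmod p^w$ for all $n$. By the $q$-expansion principle, $f\in p^w\mathcal F$. Hence $y=\varphi(y')$ with $y'\in M$. Now $p^we_n(y')=0$ in $\Z_p/(pn)^w\Z_p$, so $e_n(y')=0$. Thus $N=\varphi(N)$, and $N\subset M_0$.
\end{proof}

Put $D=D_{\rm cris}(\rho_p)\otimes\Qb_p$, and let $D_0$ be its slope zero part.

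\begin{prop}\label{prop:local}
Let $p$ be large.
\begin{itemize}
\item[(1)] An integral form $f\in S\otimes\Qb_p$ satisfies \eqref{eq:ASD} with coefficients $A,\eps$ if and only if $P(p^w\varphi^{-1})f\in D_0$, where $P=X^2-AX+\eps p^w$.
\item[(2)] Let $f_1,\dots,f_d$ be an ASD basis over $E$, with polynomials $P_j$. Then $D/D_0$ is a sum of weakly admissible submodules $D_j$ of rank $1$ or $2$, with $D_j$ killed by $P_j(p^w\varphi^{-1})$. If $D_j$ has rank $2$, then $\det(\varphi|D_j)=\eps_j(p)^{-1}p^w$.
\item[(3)] In the situation of (2), $p$ is $E$-quadratic. Every composition factor of $\rho_p|_{G_p}\otimes\Qb_p$ has dimension at most $2$, and each one of dimension $2$ corresponds to some $D_j$.
\end{itemize}
\end{prop}

\begin{proof}
Extend scalars to the integers of a finite extension of $\Q_p$. The element
\[
z=p^{-2w}\varphi^2P(p^w\varphi^{-1})f=f-A\,p^{-w}\varphi f+\eps\,\varphi(p^{-w}\varphi f)
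\]
is integral. By \eqref{eq:exp},
\[
e_{pn}(z)=a(pn)-Aa(n)+\eps p^wa(n/p).
\]
The target of $e_n$ is zero for $p\nmid n$. So (1) follows from Lemma \ref{lem:kernel}.

Write $t_H$ and $t_N$ for the Hodge and Newton numbers. Weak admissibility of $D$ gives $D_0\cap\Fil^wD=0$, and both $D_0$ and $D/D_0$ are weakly admissible. Let $D_j$ be the span of the images of $f_j$ and $\varphi^{-1}f_j$ in $D/D_0$. By (1), it is $\varphi$-stable and killed by $P_j(p^w\varphi^{-1})$. Also $t_H(D_j)\ge w$.

If $D_j$ has rank $2$, then $P_j$ is the characteristic polynomial of $p^w\varphi^{-1}$ on it. This gives the determinant, and $t_N(D_j)=w$. If $D_j$ has rank $1$, then $t_N(D_j)\le w$. Since $t_H\le t_N$ on submodules, $D_j$ is weakly admissible in both cases. The quotient of $D/D_0$ by $\sum D_j$ has $t_H=0$, and hence $t_N\le0$. Its slopes are positive, so it is zero. This proves (2).

The composition factors of $D_0$ have rank one, so the assertions about composition factors follow from (2). Let $\alpha$ be a root of $H_p$. At least one of $\alpha$ and $p^w/\alpha$ is an eigenvalue of $\varphi$ on $D/D_0$, and the other is then a root of some $P_j$. Therefore $\alpha+\eps_j(p)^{\pm1}p^w/\alpha\in E$.
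\end{proof}

\subsection{From local to global}
We first construct ASD bases without using any geometric operator.

\begin{prop}\label{prop:exist}
Suppose that $V_\ell$ is, for every $\ell$, a direct summand of a fixed finite sum of systems $\eta_g\otimes\gamma$, with $g$ a newform of weight $\kappa$ and $\gamma$ Artin. Then $S$ has an ASD basis at almost every $p$ for which $\rho_p$ is semisimple. Its coefficients have the form
\[
A_j(p)=\overline{\zeta b_p(g)},\qquad\eps_j(p)=\overline{\zeta^2\chi_g(p)},
\]
where $\zeta$ is an eigenvalue of $\gamma(\Frob_p)$. In particular they lie in a number field independent of $p$. The congruences hold for every integral normalization of the basis vectors.
\end{prop}

\begin{proof}
Each $\gamma(\Frob_p)$ is diagonalizable. So $D$ is a direct summand of a sum of the rank $2$ modules $D_{\rm cris}(\eta_g)$, with Frobenius multiplied by $\zeta$. By the Krull--Schmidt theorem, $D$ is a direct sum of summands of these modules. Choose a basis of $\Fil^wD$ adapted to this sum. On the summand belonging to $(g,\zeta)$, the operator $p^w\varphi^{-1}$ is killed by the complex conjugate of $X^2-\zeta b_pX+\zeta^2\chi_g(p)p^w$. Apply Proposition \ref{prop:local}(1).
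\end{proof}

\begin{prop}\label{prop:dec}
Suppose that $S$ has ASD bases over $E$ at a set of primes of upper density greater than $1/2$. Then, for every $\ell$,
\begin{equation}\label{eq:dec}
V_\ell\simeq\bigoplus_i\eta_{g_i}\otimes\gamma_i\ \oplus\ \bigoplus_k\tau_k,\qquad\tau_k=\Ind_{G_{K_k}}^G(\psi_k\otimes\gamma_k').
\end{equation}
Here the $g_i$ are newforms of weight $\kappa$ without CM, the $K_k$ are imaginary quadratic fields, $\psi_k$ is a Hecke character of type $(w,0)$, and the $\gamma_i,\gamma'_k$ are irreducible Artin representations.
\end{prop}

\begin{proof}
By Propositions \ref{prop:local}(3), \ref{prop:sieve} and \ref{prop:mod}, only $V_\ell^{\rm ab}$ remains to be examined. Choose a Galois extension $L$ over which it is a sum of characters, and put $\Delta=\Gal(L/\Q)$. Let $\psi$ be one of these characters, with infinity type $n:\Delta\to\{0,w\}$. Let $p$ be a large prime with an ASD basis. Let $\mathfrak p\mid p$ have arithmetic Frobenius $s\in\Delta$, of order $r$. We claim that the function $\sigma\mapsto n(\sigma s)$ equals $n$ or $w-n$.

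Given $\sigma\in\Delta$, choose $\iota:\Qb\to\Qb_p$ so that $\iota\sigma$ induces $\mathfrak p$. The $\iota$-realization of $\psi$ is crystalline on $G_{L_{\mathfrak p}}$, with weight $n(\sigma s^i)$ at the embedding $\iota\sigma s^i$. This character occurs in a composition factor $Y$ of $\rho_p|_{G_p}\otimes\Qb_p$, and so do all its conjugates under $s$. Since $\dim Y\le2$, we get $n(\sigma s^2)=n(\sigma)$. This holds for every $\sigma$.

Suppose that $n(\sigma s)\ne n(\sigma)$ for some $\sigma$. The corresponding $Y$ is then induced from the unramified quadratic extension of $\Q_p$. So $\varphi$ has eigenvalues $\pm\alpha$ on $D_{\rm cris}(Y)$. By Proposition \ref{prop:local}, $\alpha^2/p^w$ is a root of unity. As $\iota\psi(\Frob_{\mathfrak p})=\alpha^r$, the number $\psi(\Frob_{\mathfrak p})$ has valuation $rw/2$ at every place above $p$. By \eqref{eq:hecke}, $n(\sigma')+n(\sigma's)=w$ for every $\sigma'$. This proves the claim.

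The elements $s$ with the property in the claim form a subgroup. It contains more than half of $\Delta$, so it equals $\Delta$. Purity gives $n(\sigma)+n(c\sigma)=w$. Hence the stabilizer of $n$ corresponds to an imaginary quadratic field $K$, and $n$ is the type $(w,0)$ of $K$. The description of $V_\ell^{\rm ab}$ in the proof of Proposition \ref{prop:mod} now gives \eqref{eq:dec}.
\end{proof}

Each $\tau_k$ is a summand of $\Ind\psi_k\otimes\Ind\gamma_k'$, and $\Ind\psi_k$ comes from a CM newform of weight $\kappa$. So \eqref{eq:dec} implies the hypothesis of Proposition \ref{prop:exist}.

\subsection{Automorphy over $\Q$}
The next lemma links the last coefficient in \eqref{eq:ASD} to the Artin representations. Assume \eqref{eq:dec}. Let $\mathcal E(p)$ be the set of eigenvalues of the operators
\[
\chi_{g_i}(p)\gamma_i(\Frob_p)^2\ \ \text{(all $i$)},\qquad -p^{-w}\tau_k(\Frob_p)^2\ \ \text{($p$ inert in $K_k$)}.
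\]

\begin{lemma}\label{lem:eps}
For $p$ outside a set of density zero, every ASD basis over $E$ at $p$ satisfies
\[
\mathcal E(p)\subset\{\eps_1(p)^{-1},\dots,\eps_d(p)^{-1}\}.
\]
Equality holds if $p$ is inert in every $K_k$.
\end{lemma}

\begin{proof}
Enlarge $E$ to contain the coefficients of the $g_i$ and all eigenvalues of the $\gamma_i$. For large $\ell$ split completely in $E$, the residual image of $\eta_{g_i}$ contains $\SL_2(\F_\ell)$ \cite{Ri}. In each coset of $\SL_2(\F_\ell)$ in $\GL_2(\F_\ell)$, at least a third of the elements have irreducible characteristic polynomial. The argument of Step 1 in Proposition \ref{prop:sieve} shows that the Hecke polynomials of the $g_i$ are irreducible over $E$ outside a set of primes of density zero. We discard that set.

Let $\zeta$ be an eigenvalue of $\gamma_i(\Frob_p)$. The irreducible polynomial
\begin{equation}\label{eq:twist}
X^2-\zeta b_p(g_i)X+\zeta^2\chi_{g_i}(p)p^w
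\end{equation}
has a root $\alpha$ which is not a $p$-adic unit. By Proposition \ref{prop:local}(2), $p^w/\alpha$ is a root of some $P_j$, which is then its minimal polynomial over $E$. Taking norms gives $\zeta^2\chi_{g_i}(p)=\eps_j(p)^{-1}$.

Let $p$ be inert in $K_k$. Then the $p$-adic $\tau_k|_{G_p}$ is a sum of irreducible induced representations of dimension $2$. On each of them $\varphi$ has eigenvalues $\pm\alpha$, and these run through the eigenvalues of $\tau_k(\Frob_p)$. Proposition \ref{prop:local} gives $-\alpha^2=\eps_j(p)^{-1}p^w$ for some $j$. This proves the inclusion.

Finally, suppose that $p$ is inert in every $K_k$, and fix $j$. If $D_j$ is simple of rank $2$, then it is a composition factor of some $\tau_k$, or its Frobenius polynomial is \eqref{eq:twist}. Its determinant shows that $\eps_j(p)^{-1}\in\mathcal E(p)$. Otherwise $D_j$ has a composition factor of rank one. Its eigenvalue must be a root of some polynomial \eqref{eq:twist}, and the norm computation above applies.
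\end{proof}

\begin{theorem}\label{thm:auto}
Let $(S,\rho_\ell)$ be a Scholl system of any degree $2d$ and any weight $\kappa\ge2$. Suppose that $S$ has ASD bases over a fixed number field at all primes in a set $\mathcal P$. Then $\rho_\ell$ is automorphic for $\GL_{2d}$ over $\Q$ in each of the following cases.
\begin{itemize}
\item[(a)] $\mathcal P$ has density one, and the bases are balanced.
\item[(b)] $\mathcal P$ has density one, and $\eps_j(p)=\chi_j(p)$ for Dirichlet characters $\chi_1,\dots,\chi_d$.
\item[(c)] $\mathcal P$ has upper density greater than $1/2$, the bases are balanced with $\eps_j(p)=\pm1$, and $V_\ell$ has no potentially abelian constituent.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop:dec} gives \eqref{eq:dec}. By Lemma \ref{lem:ind}(2), it suffices to show that each $\gamma=\gamma_i$ and each $\tau=\tau_k$ is solvably induced. We drop the indices, and we remove from $\mathcal P$ the exceptional set of Lemma \ref{lem:eps}.
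\smallskip

(a) By Lemma \ref{lem:eps} and Chebotarev's theorem, $\gamma(x)^2$ is scalar for all $x\in G$. So the projective image of $\gamma$ is abelian, and its image is nilpotent. In the same way, $\tau(x)^2$ is scalar for all $x\notin G_K$. Thus, in the projective image of $\tau$, conjugation by $c$ inverts every element coming from $G_K$. These elements therefore commute, and $\gamma'$ has nilpotent image. Apply Lemma \ref{lem:ind}(1)(ii).
\smallskip

(b) Let $N$ be a common multiple of the conductors of the $\chi_j$, the $\chi_{g_i}$ and the $K_k$. Put $F=\Q(\zeta_N)$. Lemma \ref{lem:eps}, applied to the primes $p\equiv1\bmod N$, shows that $\gamma(G_F)$ has exponent at most $2$. So it is abelian.

To treat $\tau$, we first find the parity of the $\chi_j$. For $x\notin G_K$, the transfer of $x$ to $G_K^{\rm ab}$ is $x^2$. The composite of $\psi$ with the transfer is $\nu$ times a finite character. So $\nu(x)^{-1}\tau(x)^2$ is locally constant on $G\smallsetminus G_K$, and it equals $(-1)^w$ at $x=c$. Take $p\in\mathcal P$ whose Frobenius equals $c$ in a sufficiently large finite quotient of $G$. Then $p$ is inert in every $K_k$, and $\mathcal E(p)=\{(-1)^\kappa\}$. By the equality in Lemma \ref{lem:eps}, $\chi_j(-1)=(-1)^\kappa$ for all $j$.

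Now apply Lemma \ref{lem:eps} to all $p\equiv-1\bmod N$ in $\mathcal P$. By continuity, $\tau(cx)^2=\nu(x)$ for every $x\in G_F$. That is,
\[
\tau(c)\tau(x)\tau(c)^{-1}=\nu(x)\tau(x)^{-1}\qquad(x\in G_F).
\]
So $x\mapsto\tau(x)^{-1}$ is a homomorphism on $G_F$, and $\tau(G_F)$ is abelian. Apply Lemma \ref{lem:ind}(1)(i).
\smallskip

(c) There are no $\tau_k$. The set $Y$ of $x\in G$ with $\chi_g(x)\gamma(x)^2=\pm1$ has measure greater than $1/2$. By Wall's classification \cite{Wa}, a finite group in which more than half of the elements have square $1$ is a $2$-group or has an abelian subgroup of index $2$. We apply this to the projective image of $\gamma$. If it is a $2$-group, then $\gamma$ has nilpotent image and we are done.

Otherwise there is a quadratic field $K$ such that the projective image $A$ of $G_K$ is abelian and has nontrivial odd part. A commutator of two elements of $G_K$ acts in $\gamma$ by a scalar $z$. Translation by this commutator multiplies $\chi_g\gamma^2$ by $z^2$. The set $Y$ meets its translate, so $z^4=1$. Hence lifts of the odd part of $A$ are central in $\gamma(G_K)$, and they are not all scalar. So $\gamma|_{G_K}$ is reducible, and $\gamma$ is induced from $G_K$. Since $\gamma(G_K)$ is nilpotent, Lemma \ref{lem:ind}(1)(ii) applies.
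\end{proof}

\subsection{Clifford multiplication and the congruences}

\begin{theorem}\label{thm:QM}
Let $(S,\rho_\ell)$ be a Scholl system.

(1) Suppose that $\rho_\ell$ has Clifford multiplication for one $\ell$. Then it is automorphic. Moreover, $S$ has balanced ASD bases over a fixed number field, with $A_j(p)=\pm A_1(p)$, at almost all $p$ for which $\rho_p$ is semisimple. Semisimplicity holds if $\rho_p$ itself has Clifford multiplication, and it holds for every $p$ if $\rho_\ell$ is absolutely irreducible.

(2) Suppose that, for one $\ell$, the representation $\rho_\ell$ is absolutely irreducible and not potentially abelian. Then the following are equivalent.
\begin{itemize}
\item[(i)] $S$ has balanced ASD bases over a fixed number field at a set of primes of upper density greater than $3/4$.
\item[(ii)] $S$ has such bases at almost all primes.
\item[(iii)] $\rho_\ell$ has Clifford multiplication for some $\ell$.
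\item[(iv)] $\rho_\ell$ has Clifford multiplication for every $\ell$.
\end{itemize}
In particular, (i) forces $d$ to be a power of $2$. For $d=2$ it is equivalent to QM over a biquadratic field.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:cliff} and compatibility, $V_p\simeq\eta_g\otimes\gamma$ for every $p$, with all $\gamma(x)^2$ scalar. The image of $\gamma$ is nilpotent, so automorphy follows from Lemma \ref{lem:ind}. The eigenvalues of $\gamma(\Frob_p)$ agree up to sign, so Proposition \ref{prop:exist} gives the bases.

If $\rho_p$ has Clifford multiplication, it is a tensor product of two irreducible representations, and is therefore semisimple. The largest subrepresentation of $\End\eta_g$ with finite image is trivial of rank one if $g$ has no CM. If $g$ has CM, it is the sum of the trivial character and the quadratic character of the CM field. So the dimension of $\End_G(\eta_g\otimes\gamma)$ does not depend on the prime, and neither does absolute irreducibility.

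(2) Part (1) gives (iii)$\Rightarrow$(ii). The implications (iv)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i) are clear. Assume (i). By Proposition \ref{prop:dec}, $V_\ell\simeq\eta_g\otimes\gamma$, with $g$ without CM and $\gamma$ irreducible. This is irreducible for every $\ell$, so it equals $\rho_\ell\otimes\Qb_\ell$. By Lemma \ref{lem:eps}, more than $3/4$ of the elements of the projective image of $\gamma$ have square $1$. A finite group with this property is an elementary abelian $2$-group (see \cite{Wa}). Proposition \ref{prop:cliff} gives (iv).
\end{proof}

\begin{remark}
For $d=2$, part (1) gives the automorphy and the congruences of \cite[Theorems 4.3.1, 4.3.2]{ALLL} without the real field of scalars, the normalizers, or the assumed action on the $p$-adic Scholl spaces. Their geometric hypothesis does give more information about the basis, namely that it depends only on a residue class of $p$. We do not obtain this from Galois operators alone. When Clifford multiplication is given for all $\ell$, the automorphy in part (1) also follows from \cite[Theorem B]{LLL}.
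\end{remark}

\section{Applications}

\subsection{Representations of degree $4$}
The Scholl representation of $S_\kappa(\Gamma)$ carries a perfect pairing with values in $\nu$. It is alternating for even $\kappa$ and symmetric for odd $\kappa$. In this subsection we assume that it is nondegenerate on each $\rho_\ell$. This holds for the whole space. It also holds for the parts cut out by correspondences, since a polarization is nondegenerate on every Hodge substructure.

We use the following theorem of Newton and Thorne \cite[\S5]{NT}. Let $\eta$ be the $p$-adic representation of a regular algebraic cuspidal representation of $\GL_2$ over a totally real field $F$. If it has CM, assume that the CM field is not contained in $F(\zeta_{p^\infty})$. Then $H^1_f(F,\ad^0\eta)=0$.

\begin{theorem}\label{thm:four}
Let $d=2$. The following are equivalent.
\begin{itemize}
\item[(i)] $S$ has ASD bases over a fixed number field at a set of primes of upper density greater than $1/2$.
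\item[(ii)] $S$ has ASD bases over a fixed number field at almost all primes.
\item[(iii)] The system $V_\ell$ has the form \eqref{eq:dec}.
\end{itemize}
When they hold, $\rho_\ell$ is automorphic for $\GL_4$ over $\Q$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{prop:dec}. Assume (iii). Then either $V_\ell$ is irreducible for every $\ell$, or it is the sum of the representations of two newforms. By Proposition \ref{prop:exist}, (ii) follows once we show that $\rho_p$ is semisimple for large $p$ in the second case.

Suppose that it is not. Then $\rho_p\otimes\Qb_p$ has a unique proper nonzero subrepresentation $\eta$, and so $\eta^\perp=\eta$. Hence $\rho_p\otimes\Qb_p$ is a nonsplit extension of $\eta^\vee\otimes\nu$ by $\eta$ which respects the pairing. Its class lies in $H^1(G,R)$, where
\[
R=\chi\ \ (\kappa\text{ odd}),\qquad R=\ad^0\eta\otimes\chi\ \ (\kappa\text{ even}),\qquad\chi=\nu^{-1}\det\eta.
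\]
The class is crystalline at $p$. At the other primes $H^1_f=H^1$, because the local representations $R$ are pure of weight zero. So the class lies in $H^1_f(\Q,R)$.

For odd $\kappa$ this group vanishes by the finiteness of class numbers, as $\chi$ has finite order. For even $\kappa$ the character $\chi$ is even, so it cuts out a totally real abelian field $F$. Restriction embeds $H^1_f(\Q,R)$ in $H^1_f(F,\ad^0\eta)$. This is zero by base change and the theorem of Newton and Thorne; their condition in the CM case holds once $p$ is unramified in the CM field. We have reached a contradiction, and (ii) follows.

It remains to prove automorphy when $V_\ell$ is irreducible. Then $V_\ell$ is $\eta_g\otimes\gamma$ or $\Ind_{G_K}^G(\psi\otimes\gamma)$, with $\dim\gamma=2$. In the first case, $\End\gamma$ is the largest subrepresentation of $\End V_\ell$ with finite image. In the second, it is the endomorphism algebra of the part of $V_\ell|_{G_K}$ of type $(w,0)$. The system $V_\ell$ is isomorphic to all its conjugates under automorphisms of the coefficients. So the character of $\End\gamma$ takes values in $\Q$ in the first case and in $K$ in the second. Neither field contains $\sqrt5$, so $\gamma$ is not icosahedral. It is therefore solvable, and automorphic by the theorem of Langlands and Tunnell \cite{Tu}. We conclude by the functorial product $\GL_2\times\GL_2\to\GL_4$ \cite{Ra} in the first case, and by quadratic automorphic induction in the second.
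\end{proof}

\subsection{Weight two and the optimal densities}
Every abelian variety over $\Q$ is an isogeny factor of the Jacobian of a curve over $\Q$ with a rational point. By Bely\u{\i}'s theorem, this curve is a modular curve on which the given point is the cusp $\infty$. So the first cohomology of any abelian variety over $\Q$ is a Scholl system of weight $2$. These representations are semisimple by Faltings' theorem.

Let $C$ be an elliptic curve over $\Q$ without CM. For an Artin representation $\gamma$ defined over $\Q$, the twist $C\otimes\gamma$ is an abelian variety, well defined up to isogeny. By Proposition \ref{prop:exist}, it has ASD bases over a fixed number field. Removing all conditions on the $\eps_j(p)$ from Theorem \ref{thm:auto} would thus require the automorphy of every such twist.

\begin{example}
Let $\gamma$ be the tensor product of the $2$-dimensional representations of $m$ linearly disjoint dihedral extensions of degree $8$. Then $C\otimes\gamma$ gives an absolutely irreducible Scholl system of degree $2^{m+1}$ with Clifford multiplication. So every degree allowed by Theorem \ref{thm:QM}(2) occurs.
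\end{example}

\begin{example}
The Galois group of $X^8-3$ is $\mu_8\rtimes(\Z/8\Z)^\times$. Let $\gamma$ be its natural representation on the $4$-dimensional $\Q$-vector space $\Q(\zeta_8)$. It is absolutely irreducible. Its projective image is the product of the dihedral group of order $8$ with $\Z/2\Z$, in which $12$ of the $16$ elements have square $1$. By Proposition \ref{prop:exist}, the system of $C\otimes\gamma$ has balanced ASD bases at a set of primes of density $3/4$. By Proposition \ref{prop:cliff}, it has no Clifford multiplication. So the constant $3/4$ in Theorem \ref{thm:QM} is optimal.
\end{example}

\begin{example}
Let $C'$ be an elliptic curve without CM over a quadratic field, not geometrically isogenous to its conjugate. Consider its restriction of scalars to $\Q$. At a good split prime, the local representation is the sum of those of two elliptic curves. By Proposition \ref{prop:local}(1), there are ASD bases over $\Q$ at a set of primes of density $1/2$. But $G$ interchanges the two factors $\SL_2$ of the monodromy group, so \eqref{eq:dec} fails. Thus the constant $1/2$ is optimal in Proposition \ref{prop:dec} and in the equivalence of Theorem \ref{thm:four}.
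\end{example}

\begin{thebibliography}{BLGGT}

\bibitem[AC]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem[ALLL]{ALLL} A. O. L. Atkin, W.-C. W. Li, T. Liu and L. Long, \emph{Galois representations with quaternion multiplication associated to noncongruence modular forms}, arXiv:1005.4105.

\bibitem[ASD]{ASD} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. 19 (1971).

\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem[Ca]{Ca} F. Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture}, Invent. Math. 185 (2011).

\bibitem[En]{En} A. Entin, \emph{Monodromy of hyperplane sections of curves and decomposition statistics over finite fields}, arXiv:1805.05454.

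\bibitem[Fa]{Fa} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Ka]{Ka} N. M. Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in Automorphic forms, representation theory and arithmetic, Tata Institute, 1981.

\bibitem[KS]{KS} M. Kazalicki and A. J. Scholl, \emph{Modular forms, de Rham cohomology and congruences}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Ki]{Ki} J. Kibelbek, \emph{On Atkin and Swinnerton-Dyer congruences for noncongruence modular forms}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[La]{La} M. Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995).

\bibitem[LP]{LP} M. Larsen and R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992).

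\bibitem[LLL]{LLL} W.-C. W. Li, T. Liu and L. Long, \emph{Potentially $\GL_2$-type Galois representations associated to noncongruence modular forms}, arXiv:1609.06414.

\bibitem[LLY]{LLY} W.-C. W. Li, L. Long and Z. Yang, \emph{On Atkin--Swinnerton-Dyer congruence relations}, J. Number Theory 113 (2005).

\bibitem[LY]{LY} T. Liu and J.-K. Yu, \emph{On automorphy of certain Galois representations of $\mathrm{GO}_4$-type}, J. Number Theory 161 (2016).

\bibitem[LR]{LR} A. Lubotzky and L. Rosenzweig, \emph{The Galois group of random elements of linear groups}, Amer. J. Math. 136 (2014).

\bibitem[NT]{NT} J. Newton and J. A. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023); arXiv:1912.11265.

\bibitem[Pan]{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).

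\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).

\bibitem[Ri]{Ri} K. A. Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. 27 (1985).

\bibitem[Sch]{Sch} A. J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. 79 (1985).

\bibitem[Sch2]{Sch2} A. J. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).

\bibitem[Se]{Se} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ta]{Ta} R. Taylor, \emph{The image of complex conjugation in $l$-adic representations associated to automorphic forms}, Algebra Number Theory 6 (2012).

\bibitem[Tu]{Tu} J. Tunnell, \emph{Artin's conjecture for representations of octahedral type}, Bull. Amer. Math. Soc. 5 (1981).

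\bibitem[Wa]{Wa} C. T. C. Wall, \emph{On groups consisting mostly of involutions}, Proc. Cambridge Philos. Soc. 67 (1970).

\bibitem[Zy]{Zy} D. Zywina, \emph{The splitting of reductions of an abelian variety}, Int. Math. Res. Not. (2014).

\end{thebibliography}

\end{document}
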